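\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\F{\mathbb{F}}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}
\def\A{\mathcal{A}}
\def\cone{\overline{\Gamma}{}^{*}}
\def\Rnf{R^{\rm nf}_{\rm sum}}
\def\Rfb{R^{\rm fb}_{\rm sum}}
\def\eps{\varepsilon}

\begin{document}

\title{Capacity of 1-to-2 Broadcast Packet Erasure Networks Is Undecidable, with or without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the packet erasure network in which one source sends independent messages to two destinations through relays, and every node broadcasts the same packet to all of its neighbors. The capacity region is known when there are no erasures and when there are no relays. The general case has remained open, both with and without acknowledgment feedback.

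We give a negative solution in three parts. (i) No algorithm decides whether a given rate pair is achievable, even when only one link has erasures and no path has more than five hops. (ii) In the classical model, in which every node sends one symbol per slot, it is undecidable whether the pair $(2/3,1/3)$ is achievable. (iii) There is a network on which linear codes fall short of capacity over every finite field. All three statements hold with and without feedback. They follow from a family of networks whose gap to the cut-set bound equals, up to explicit factors, the distance from a prescribed vector to the closure of the entropic cone.
\end{abstract}

\section{Introduction}

The wireless erasure network \cite{Dana06} is one of the few multi-hop wireless models with an exact capacity theory. When the destinations know the erasure locations, linear network codes achieve the cut-set bound for unicast and multicast traffic. The next traffic pattern is {\em broadcast}, in which one source has an independent message for each destination. It was posed in \cite{DGH04}, where a time-sharing scheme was shown to be optimal in special cases.

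For two destinations, each ingredient of this problem is well understood. Without erasures, the cut-set bound is achievable \cite{KRV12}. Without relays, the capacity region is known both without feedback \cite{DH05} and with feedback \cite{GT09,WH14}. For general networks with feedback, \cite{Geng19} combines cuts with degraded channels to obtain a Linear Programming (LP) outer bound, and proves it tight in certain cases. For a single relay, \cite{HW16} brackets the linear coding capacity closely by two LPs. One may therefore hope that a sufficiently refined LP describes every two-destination network.

We prove that no such description exists. Our contributions are: (i) the undecidability of the capacity region for networks with one source, two destinations, and one erasure link; (ii) the same result for the equal-packet model of \cite{Dana06,DGH04,Geng19}; and (iii) the insufficiency of linear codes. The converses allow every node to know all past erasures in the network, while the codes use no feedback.

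The obstacle to such a result is that a single source can precode against all the interference in a network whose behavior it knows in advance. We remove this ability with an {\em erasure tap}, a link over which one destination overhears a random part of the packets of one relay. At full rate, the tap forces {\em all} packets of that relay to depend on one message only. The rest of the network then turns this restriction into a test of whether a given vector is a limit of entropy vectors, which is undecidable by a theorem of Yashfe \cite{Yashfe25}.

Section~\ref{sec:setting} gives the model, the earlier work, and a small example, and Section~\ref{sec:main} states the results. The network and its converse are in Section~\ref{sec:network}, the code is in Section~\ref{sec:code}, and the remaining proofs are in Section~\ref{sec:rest}. Section~\ref{sec:conclusion} lists what is left open.

\section{Problem Setting \& Existing Results\label{sec:setting}}

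\subsection{The Memoryless 1-to-2 Packet Erasure Network}

Fix any finite field $\F$ with $q$ elements. All entropies and rates are in $q$-ary symbols. We write $[n]=\{1,\dots,n\}$.

A network is a finite directed acyclic graph with a source $s$ and two destinations $d_1,d_2$. Each transmitting node $x$ has a {\em packet size} $\ell_x$ and sends one packet in $\F^{\ell_x}$ per slot. A node of size zero is silent. Each outgoing link of $x$ delivers this packet with a given rational {\em success probability}, and otherwise delivers an erasure. Erasures are independent across links and slots, and packets on different links do not interfere. The {\em state} $S(t)$ is the set of links erased in slot $t$.

The {\em equal-packet model} of \cite{Dana06,DGH04,Geng19} is the case $\ell_x=1$ for all $x$.

\subsection{Network Capacity with and without Feedback}

The source has independent uniform messages $W_1,W_2$, which are independent of the states. After $N$ slots, $d_k$ must decode $W_k$. We consider two extreme settings.

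With {\em no feedback}, the packets of $s$ are functions of the messages, and each relay packet is a function of what that relay received in earlier slots. Each destination decodes from its own observations.

With {\em full feedback}, every node also knows $S(1),\dots,S(t-1)$ in slot $t$, and the decoders know $S=(S(1),\dots,S(N))$.

The settings of \cite{Dana06,DGH04,Geng19} lie between these two.

\begin{definition}
A pair $(R_1,R_2)$ is achievable if there are codes with $N\to\infty$, message rates tending to $R_1$ and $R_2$, and vanishing error probability. The capacity region is the closed set of achievable pairs. The sum capacities in the two settings are denoted by $\Rnf\le\Rfb$.
\end{definition}

\begin{definition}
A code is {\em linear} if the messages are vectors over $\F$ and, for every value of $S$, each transmitted symbol is a linear function of them.
\end{definition}

\subsection{Existing Results}

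The entropy vector of finite random variables $\Xi_1,\dots,\Xi_n$ is the function $J\mapsto H(\Xi_J)$ on subsets of $[n]$. Let $\cone_n$ be the closure of the set of all entropy vectors. It is a convex cone \cite{ZY97}, and in particular it does not depend on $q$. We use two further facts.

\begin{theorem}[Theorem~1 in \cite{Yashfe25}]\label{thm:yashfe}
No algorithm, given $n$ and an integer vector $h$, decides whether $h\in\cone_n$.
\end{theorem}

\begin{theorem}[Ingleton's inequality, see \cite{HRSV00}]\label{thm:ingleton}
For a function $g$ on subsets of $[4]$, let
\begin{align*}
\Box g={}&g(12)+g(13)+g(14)+g(23)+g(24)\\
&-g(1)-g(2)-g(34)-g(123)-g(124).
\end{align*}
If $g(J)=\dim\sum_{j\in J}\Omega_j$ for finite-dimensional subspaces $\Omega_j$ of a vector space, then $\Box g\ge0$. Some entropy vector has $\Box g<0$.
\end{theorem}

Hardness is known for several other communication problems. Chan and Grant encoded entropy vectors in wireline networks with many sinks whose demands overlap \cite{CG08,CG08b}. Solvability of general wireline networks is undecidable \cite{Li22}. Wireline networks with two unicast sessions from {\em separate} sources are as hard as general ones for linear and for zero-error codes \cite{KATW18}. None of these constructions applies here, since wireline broadcast from one source is solved by routing. Recently, the capacity of Gaussian relay networks was shown to be uncomputable \cite{Wyd26}. That proof relies on additive interference and applies already to unicast traffic, which is solved in the erasure model.

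\subsection{The Cost of One Slot of Delay\label{subsec:example}}

The following network shows the effect of a tap. The source $s$ and a relay $a$ have size 6, and six relays $u_k,b_k,y_k$, $k=1,2$, have size 1. Nodes $a,u_1,u_2$ hear $s$, and $b_k$ hears $a$ and $u_k$. Node $y_1$ hears $b_1$ and $u_2$, and node $y_2$ hears $b_2$ and $u_1$. Destination $d_2$ hears $b_1,b_2$, and $d_1$ hears $y_1,y_2,a$. The link $(a,d_1)$ has success probability $1/3$ and all others are noiseless. The links into the destinations give $R_1\le4$ and $R_2\le2$.

{\bf If the current state is known:} Node $a$ sends $W_1$ when $d_1$ will hear it, and otherwise sends $W_2$, which $b_1,b_2$ pass to $d_2$. The rest of $W_1$ travels along $u_1\to y_2$ and $u_2\to y_1$. Routing thus achieves $(4,2)$.

{\bf If only past states are known:} To achieve $R_1=4$, destination $d_1$ cannot spend any of its input on $W_2$. Node $a$ does not know which packets $d_1$ will hear, so it can never send $W_2$. Then $W_2$ must travel through $u_k$ and $b_k$, and $y_k$ can extract a part of $W_1$ from the packets of $b_k$ only by cancelling the signal of $u_k$. But $y_k$ hears the wrong one of $u_1,u_2$. Section~\ref{subsec:properties} makes this precise and gives $\Rfb\le6-\frac1{15}$.

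In this example the pair $(4,2)$ fails because the side information of $y_k$ does not determine the signal of $u_k$. We will arrange the side information so that it can do so exactly when a prescribed vector lies in $\cone_n$.

\section{The Main Results\label{sec:main}}

\subsection{Results for Networks with One Erasure Link}

Let $n\ge2$. A {\em profile} is an integer-valued function $h$ on subsets of $[n]$ that is nondecreasing and has $h(\emptyset)=0$. Define
\begin{gather*}
\Delta(h)=\min_{g\in\cone_n}\ \max_{J\subseteq[n]}|g(J)-h(J)|,\\
T=n2^{n-1},\qquad m=2h([n])+1,\qquad M=mT.
\end{gather*}
Section~\ref{subsec:description} constructs from $h$ an explicit network $\N_h$. It has $4T+n+5$ nodes, its paths have at most five hops, and all links but one are noiseless.

\begin{proposition}\label{prop:main}
For every profile $h$, all achievable pairs of $\N_h$ satisfy $R_1\le2M$ and $R_2\le M$, and
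\begin{equation}
\frac{\Delta(h)}{45n}\le 3M-\Rfb\le 3M-\Rnf\le 9T\Delta(h).\label{eq:main}
\end{equation}
In particular, with or without feedback, $(2M,M)$ is achievable if and only if $h\in\cone_n$.
\end{proposition}

\begin{proposition}\label{prop:instant}
If all nodes learn $S(t)$ at the start of slot $t$, then routing achieves $(2M,M)$ on $\N_h$ for every profile $h$.
\end{proposition}

The cut-set bound remains valid when the current state is known. Hence the cut-set region of $\N_h$ is always the rectangle with corner $(2M,M)$, and \eqref{eq:main} estimates the gap to the cut-set bound.

\begin{corollary}\label{cor:undecidable}
With or without feedback, no algorithm decides whether a given integer rate pair is achievable on a given 1-to-2 network with one erasure link.
\end{corollary}

{\em Remark:} Feasibility of rational LPs is decidable. Thus no finite family of such LPs that can be computed from the network describes the capacity region in general. This includes the outer bound of \cite{Geng19} and any refinement of it of the same form.

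\subsection{Results for Equal Packet Sizes and for Linear Codes}

\begin{proposition}\label{prop:equal}
From a profile $h$ one can compute an equal-packet network $\N'_h$ on which $R_1\le2/3$, $R_2\le1/3$, and
\[
\frac{\Delta(h)}{135nM}\le 1-\Rfb\le1-\Rnf\le\frac{3\Delta(h)}{m}.
\]
Consequently, in the equal-packet model, with or without feedback, it is undecidable whether $(2/3,1/3)$ is achievable.
\end{proposition}

\begin{proposition}\label{prop:linear}
There is a profile $h$ with $n=4$ such that, over every finite field, $\N_h$ has $\Rnf=3M$, while linear codes with full feedback have sum rate at most $3M-\frac1{1800}$. On $\N'_h$ the same holds with all rates divided by $3M$.
\end{proposition}

\section{The Tapped Network\label{sec:network}}

\subsection{Description of the Tapped Network\label{subsec:description}}

A {\em test} is a pair $\tau=(i,J)$ with $i\in[n]$ and $J\subseteq[n]\setminus\{i\}$. Let $\T$ be the set of all $T$ tests, and let $\T_i$ be the set of tests with first entry $i$. Write $h(i|J)=h(J\cup\{i\})-h(J)$.

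The network $\N_h$ is given by the table below, in which $i$ ranges over $[n]$ and $\tau=(i,J)$ ranges over $\T$. The link $(a,d_1)$, called the {\em tap}, has success probability $1/3$. Every other link is noiseless.

\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Node & Hears & Size & Signal\\
\hline
$s$ & & $3M$ & \\
$a$ & $s$ & $3M$ & $A$\\
$u_\tau$ & $s$ & $m$ & $U_\tau$\\
$v_i$ & $u_\sigma$, $\sigma\in\T_i$ & $m$ & $V_i$\\
$c$ & $v_1,\dots,v_n$ & $nm-h([n])$ & $C$\\
$e_\tau$ & $v_1,\dots,v_n$ & $h(i|J)$ & $E_\tau$\\
$b_\tau$ & $a$, $u_\tau$ & $m$ & $B_\tau$\\
$y_\tau$ & $b_\tau$, $c$, $e_\tau$; $v_j$, $j\in J$; & $m$ & $Y_\tau$\\
 & $u_\sigma$, $\sigma\in\T_i\setminus\{\tau\}$ & & \\
$d_1$ & $a$, all $y_\tau$ & & \\
$d_2$ & all $b_\tau$ & & \\
\hline
\end{tabular}
\end{center}

The {\em signal} of a node is its whole sequence of $N$ packets, and $Z$ is the sequence that $d_1$ receives over the tap. We write $U,V,B,Y$ for the collections of all $U_\tau,V_i,B_\tau,Y_\tau$, respectively. The side information of $y_\tau$ is
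\[
F_\tau=\bigl(C,\ E_\tau,\ V_J,\ (U_\sigma)_{\sigma\in\T_i\setminus\{\tau\}}\bigr).
\]

\subsection{Properties of the Tapped Network\label{subsec:properties}}

Fix any code of length $N$ with full feedback. In this section, except in the proof of Lemma~\ref{lem:tap}, {\em all entropies and mutual informations are conditioned on $S$ and divided by $N$}. Two facts follow from the model.
\begin{itemize}
\item[(F1)] The entropy of each signal is at most the size of its node, and $H(Z)\le M$.
\item[(F2)] Given $S$, the signal of each relay is a function of the signals that it hears. In particular, $F_\tau$ is a function of $U$.
\end{itemize}
Define
\begin{gather*}
\delta_1=2M-I(W_1;Z,Y),\qquad \delta_2=M-H(B|W_1),\\
\eps=3\delta_1+\delta_2 .
\end{gather*}
By (F1), both $\delta_1$ and $\delta_2$ are nonnegative. Also $I(W_2;B)\le I(W_2;B|W_1)\le H(B|W_1)$. So for codes achieving $(R_1,R_2)$, Fano's inequality gives
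\begin{equation}
\delta_1\le2M-R_1+o(1),\quad \delta_2\le M-R_2+o(1).\label{eq:fano}
\end{equation}

The first lemma is a multi-letter form of the degraded channel bound for erasure broadcast with feedback \cite{GT09,Wang10}; compare the entropy leakage lemma of \cite{VMA14}. Here the stronger receiver is a relay instead of a second destination.

\begin{lemma}\label{lem:tap}
$H(A|W_1)\le3H(Z|W_1)$.
\end{lemma}

\begin{IEEEproof}
We write the conditioning on $S$ explicitly. A superscript $t$ denotes the first $t$ slots. The triple $(W_1,A^t,S^{t-1})$ is a function of $(W_1,W_2,S^{t-1})$, so it is independent of $(S(t),\dots,S(N))$. Since $Z^{t-1}$ is a function of $(A^{t-1},S)$,
\begin{align*}
H(Z(t)|W_1,S,Z^{t-1})&\ge H(Z(t)|W_1,S,A^{t-1})\\
&=\tfrac13H(A(t)|W_1,S^{t-1},A^{t-1})\\
&=\tfrac13H(A(t)|W_1,S,A^{t-1}).
\end{align*}
Summing over $t$ proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:test}
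We have $H(U|W_1)\ge M-\eps$. Moreover, $H(U_\tau|F_\tau)\le4\eps$ for every test $\tau$.
\end{lemma}

\begin{IEEEproof}
By (F1),
\[
2M\ge H(Z,Y)=2M-\delta_1+H(Z,Y|W_1).
\]
Hence $H(Z,Y|W_1)\le\delta_1$ and $H(Z,Y)\ge2M-\delta_1$. Using Lemma~\ref{lem:tap} for the first bound below and (F1) for the last, we get
\begin{gather}
H(A|W_1)\le3\delta_1,\label{eq:A}\\
H(Y_\tau|W_1)\le\delta_1,\qquad H(Y_\tau)\ge m-\delta_1.\label{eq:Y}
\end{gather}
Since $B$ is a function of $(A,U)$,
\[
M-\delta_2=H(B|W_1)\le3\delta_1+H(U|W_1).
\]
This is the first claim. Together with $H(U)\le M$, it gives
\begin{equation}
I(U;W_1)\le\eps.\label{eq:indep}
\end{equation}

We next show that $(W_1,F_\tau)$ nearly determines $B_\tau$. By \eqref{eq:Y} and \eqref{eq:indep},
\[
I(Y_\tau;U)\le I(W_1;U)+H(Y_\tau|W_1)\le\eps+\delta_1,
\]
so $H(Y_\tau|F_\tau)\ge H(Y_\tau|U)\ge m-\eps-2\delta_1$. Because $Y_\tau$ is a function of $(B_\tau,F_\tau)$,
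\[
H(B_\tau|Y_\tau,F_\tau)=H(B_\tau|F_\tau)-H(Y_\tau|F_\tau)\le\eps+2\delta_1.
\]
Adding $H(Y_\tau|W_1)\le\delta_1$ yields
\begin{equation}
H(B_\tau|W_1,F_\tau)\le\eps+3\delta_1\le2\eps.\label{eq:B}
\end{equation}

In turn, $(W_1,B_\tau)$ nearly determines $U_\tau$. The definition of $\delta_2$ and (F1) give $H(B_\tau|W_1)\ge m-\delta_2$, while \eqref{eq:A} gives $H(B_\tau|W_1,U_\tau)\le3\delta_1$. Therefore
\begin{align}
H(U_\tau|W_1,B_\tau)={}&H(U_\tau|W_1)+H(B_\tau|W_1,U_\tau)\nonumber\\
&-H(B_\tau|W_1)\ \le\ \eps.\label{eq:U}
\end{align}
By \eqref{eq:B} and \eqref{eq:U}, $H(U_\tau|W_1,F_\tau)\le3\eps$. Finally, $F_\tau$ is a function of $U$, so $I(U_\tau;W_1|F_\tau)\le I(U;W_1)\le\eps$. The second claim follows.
\end{IEEEproof}

The only property of $F_\tau$ used in this proof is that it is a function of $U$. The lemma therefore also applies to the example of Section~\ref{subsec:example}, with $m=1$, $M=2$, and $F_1=U_2$. There it gives $1-\eps\le H(U_1|U_2)\le4\eps$. Thus $\delta_1+\delta_2\ge\eps/3\ge1/15$, as claimed.

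\begin{lemma}\label{lem:align}
For every test $\tau=(i,J)$,
\begin{align}
H(V_i|V_{[n]\setminus\{i\}})&\ge m-5\eps,\label{eq:Vfull}\\
H(V_i|C,E_\tau,V_J)&\le10\eps.\label{eq:Vdec}
\end{align}
\end{lemma}

\begin{IEEEproof}
Put $U'=(U_\sigma)_{\sigma\in\T_i\setminus\{\tau\}}$, $U''=(U_\sigma)_{\sigma\notin\T_i}$, and $D=(C,E_\tau,V_J)$, so that $F_\tau=(D,U')$. Write $V_{-i}=V_{[n]\setminus\{i\}}$. Lemma~\ref{lem:test} gives $H(U)\ge M-\eps$, and then (F1) gives
\[
H(U_\tau|U',U'')\ge m-\eps,\qquad I(U';U'')\le\eps.
\]
Note that $V_{-i}$ is a function of $U''$ and $D$ is a function of $V$. Hence $F_\tau$ is a function of $(V_i,U',U'')$, and
\[
m-\eps\le H(V_i|U',U'')+H(U_\tau|F_\tau).
\]
By Lemma~\ref{lem:test},
\[
H(V_i|U',V_{-i})\ge H(V_i|U',U'')\ge m-5\eps.
\]
This proves \eqref{eq:Vfull}. Since $H(V_i)\le m$, it also gives
\[
I(V;U')=I(V_{-i};U')+I(V_i;U'|V_{-i})\le\eps+5\eps.
\]
Now $V_i$ is a function of $(U_\tau,U')$, so $H(V_i|D,U')\le4\eps$ by Lemma~\ref{lem:test}. As $D$ is a function of $V$, we have $I(V_i;U'|D)\le I(V;U')\le6\eps$. Adding the last two bounds proves \eqref{eq:Vdec}.
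\end{IEEEproof}

\subsection{The Intuitions behind the Tapped Network}

{\bf Splitting the source:} At full rate, the tap makes $A$ a function of $W_1$. All of $W_2$ must then pass through the nodes $u_\tau$, which have no spare capacity, so $U$ is independent of $W_1$. The single source now behaves as two separate sources. Saturated links are also used in \cite{Wyd26} to limit coordination by a common source.

{\bf Making a relay decode:} Node $b_\tau$ must mix $U_\tau$ with a part of $W_1$, and $y_\tau$ must separate the two. This forces $F_\tau$ to determine $U_\tau$, although no message is addressed to $y_\tau$. Butterflies are used for this purpose in \cite{DZ06,KATW18}.

{\bf Testing one signal many times:} Each test has its own $U_\tau$, but all tests in $\T_i$ share the bottleneck $V_i$, so their signals must be aligned there. This follows the idea of the groupcast-to-unicast conversion in \cite{MCJ14}. The uncertainty about $V$ that remains after the short broadcast $C$ then has to follow the profile $h$, in the spirit of \cite{CG08,ESG10}.

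\subsection{Analysis of the Tapped Network}

Define $g(J)=H(V_J|C)$ for $J\subseteq[n]$. This is $1/N$ times an average of entropy vectors, taken over the values of $(C,S)$. Hence $g\in\cone_n$.

By \eqref{eq:Vdec} and $H(E_\tau)\le h(i|J)$, every test satisfies
\begin{equation}
g(J\cup\{i\})-g(J)\le h(i|J)+10\eps.\label{eq:step}
\end{equation}
By the chain rule and \eqref{eq:Vfull}, $H(V)\ge nm-5n\eps$. Therefore
\begin{equation}
g([n])\ge H(V)-H(C)\ge h([n])-5n\eps.\label{eq:top}
\end{equation}
Fix $I\subseteq[n]$. Summing \eqref{eq:step} along a chain from $\emptyset$ to $I$ gives $g(I)\le h(I)+10n\eps$. Summing it along a chain from $I$ to $[n]$ and using \eqref{eq:top} gives $g(I)\ge h(I)-15n\eps$. Thus
\begin{equation}
\max_{I\subseteq[n]}|g(I)-h(I)|\le15n\eps\le45n(\delta_1+\delta_2).\label{eq:close}
\end{equation}
Together with \eqref{eq:fano}, this proves $R_1\le2M$, $R_2\le M$, and the first inequality in \eqref{eq:main}. The second inequality is immediate. The third is proved next.

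\section{An Aligned Code without Feedback\label{sec:code}}

Since $0\in\cone_n$, we have $\Delta(h)\le h([n])$. Fix $\gamma$ with $\Delta(h)<\gamma\le h([n])+1$.

\begin{lemma}\label{lem:cover}
For arbitrarily large $N$, there are functions $\kappa$ and $\rho_\tau$, $\tau\in\T$, on $\Omega=(\F^{mN})^n$ with the following properties for every $\tau=(i,J)$.
\begin{enumerate}
\item The value of $\kappa$ is a string of at most $(nm-h([n])+\gamma)N+o(N)$ symbols.
\item The value of $\rho_\tau$ is a string of at most $(h(i|J)+2\gamma)N+1$ symbols.
\item For every $V\in\Omega$, the triple $(\kappa(V),\rho_\tau(V),V_J)$ determines $V_i$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose random variables whose entropy vector $g$ is within $\gamma$ of $h$ in every coordinate. By continuity, their joint law can be taken rational. Let $N$ be a multiple of its denominators, and let $\A$ be its type class of length $N$, viewed as a set of $n$-tuples of sequences.

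By the standard bounds for types \cite{CK11}, $|\A|\ge q^{Ng([n])-o(N)}$. Moreover, among the members of $\A$ with given components in $J$, the $i$-th component takes at most
\begin{equation}
q^{N(g(J\cup\{i\})-g(J))}\le q^{N(h(i|J)+2\gamma)}\label{eq:list}
\end{equation}
values. For $J=\emptyset$, the left side is at most $q^{mN}$, because $g(\{i\})\le h([n])+\gamma\le m$. We can therefore relabel each component injectively and regard $\A$ as a subset of $\Omega$.

Take $K=\lfloor|\Omega|\ln|\Omega|/|\A|\rfloor+1$ independent uniform translates of $\A$. A given point is missed with probability at most $e^{-K|\A|/|\Omega|}<1/|\Omega|$, so some choice of $K$ translates covers $\Omega$. Let $\kappa(V)$ be the index of the first one that contains $V$. This gives property 1.

The bound \eqref{eq:list} also holds for translates. Hence $(\kappa(V),V_J)$ confines $V_i$ to a list of at most that size. Let $\rho_\tau(V)$ be the position of $V_i$ in this list. This gives properties 2 and 3.
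\end{IEEEproof}

Fix a small $\xi>0$. Let $W_1\in\F^{k}$ with $k=\lfloor(2M-\xi)N\rfloor$, and let $W_2$ consist of $T$ pieces $W_{2,\tau}\in\F^{mN}$. Draw matrices $G\in\F^{3MN\times k}$ and $G_\tau\in\F^{mN\times k}$ with independent uniform entries. Put $X_\tau=G_\tau W_1$. Each node uses $N$ slots as follows.

\begin{enumerate}
\item The source sends $(W_1,W_2)$, and $a$ sends $GW_1$.
\item Node $u_\tau$ sends $U_\tau=W_{2,\tau}+X_\tau$.
\item Node $v_i$ sends $V_i=\sum_{\sigma\in\T_i}U_\sigma$.
\item Node $c$ sends as much of $\kappa(V)$ as fits in $N$ packets, and $e_\tau$ does the same with $\rho_\tau(V)$.
\item Node $b_\tau$ recovers $W_1$ from $GW_1$ and sends $U_\tau-X_\tau=W_{2,\tau}$.
\item Node $y_\tau$ recovers $V_i$ by Lemma~\ref{lem:cover}. It subtracts the other $U_\sigma$, $\sigma\in\T_i$, to obtain $U_\tau$, and sends $U_\tau-W_{2,\tau}=X_\tau$.
\end{enumerate}

For Step 6, node $y_\tau$ still needs the parts of $\kappa(V)$ and $\rho_\tau(V)$ that did not fit in Step 4. These have at most $3\gamma N+o(N)$ symbols in total. Node $a$ knows both messages and can compute them. We append $3\gamma N/m+o(N)$ slots to the transmissions of $a$ and $b_\tau$. In these slots $a$ broadcasts the missing parts for all $T$ tests, which is possible because its size exceeds $mT$, and $b_\tau$ forwards the part for test $\tau$. Both destinations ignore the appended slots.

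Destination $d_2$ receives $W_2$ directly. With probability tending to one, $d_1$ receives at least $(M-\xi/2)N$ entries of $GW_1$ over the tap. It also receives all $MN$ entries of the vectors $X_\tau$. It thus has at least $k+\xi N/2$ equations for $W_1$, with independent uniform coefficients. These have rank $k$ with probability tending to one, and so does $G$, as Step 5 requires. Hence some fixed choice of the matrices has vanishing error probability.

Each node works for one block of $(1+3\gamma/m)N+o(N)$ slots after its inputs have arrived. Paths have at most five hops, so $L$ message pairs can be pipelined in $L+4$ blocks. Let $N\to\infty$, and then let $L\to\infty$, $\xi\to0$, and $\gamma\to\Delta(h)$. This shows that the pair
\[
\frac{(2M,M)}{1+3\Delta(h)/m}
\]
is achievable with no feedback. Its sum is at least $3M-9T\Delta(h)$, which completes the proof of Proposition~\ref{prop:main}.

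\section{The Remaining Proofs\label{sec:rest}}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:instant}]
Node $a$ sends new symbols of $W_1$ in the slots in which the tap succeeds, which delivers rate $M$ to $d_1$. The other slots of $a$ support rate $2M$. It uses them to send $W_2$ at rate $M$, and each $b_\tau$ forwards a share of rate $m$ to $d_2$.

Now order each $\T_i$ cyclically; it has at least two elements. If $\tau$ follows $\sigma$, route a further part of $W_1$ of rate $m$ along $s\to u_\sigma\to y_\tau\to d_1$. These $T$ paths supply the remaining rate $M$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:undecidable}]
Let $h$ be an integer vector. The case $n=1$ is trivial. If $n\ge2$ and $h$ is not a profile, then $h\notin\cone_n$. Otherwise, construct $\N_h$ and ask whether $(2M,M)$ is achievable. By Proposition~\ref{prop:main}, the answer decides whether $h\in\cone_n$. This contradicts Theorem~\ref{thm:yashfe}.
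\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:equal}]
Give every node size one, and leave the outgoing links of $s$ and $a$ unchanged. For every other transmitting node $x$ of $\N_h$, add a node $x'$ that takes over the noiseless outgoing links of $x$. Join $x$ to $x'$ by a link with success probability $\ell_x/(3M)\le1$, where $\ell_x$ is the size of $x$ in $\N_h$. This defines $\N'_h$.

For the converse, define the signal of $x$ to be the sequence received by $x'$, and divide all entropies by $N/(3M)$ instead of $N$. Given $S$, the entropy of a received sequence is at most its number of unerased symbols, so (F1) holds. Given $S$, everything sent by $x'$ is a function of the signal of $x$. So (F2) holds, and the observations of $d_1$ and $d_2$ are functions of $(Z,Y)$ and $B$, respectively. The proof of Lemma~\ref{lem:tap} is unchanged. Hence all of Section~\ref{sec:network} applies, with each rate multiplied by $3M$.

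For achievability, replace each slot of the code in Section~\ref{sec:code} by $3M(1+o(1))$ slots. Node $x$ sends its block to $x'$ with a capacity-achieving erasure code, and $x'$ decodes it and repeats it in the next block. The tap still delivers at least $(M-\xi/2)N$ entries of $GW_1$ with probability tending to one, and this is all that the decoder of $d_1$ uses.

Thus \eqref{eq:main} holds after division by $3M$. Undecidability follows as in Corollary~\ref{cor:undecidable}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:linear}]
For each nonempty $I\subseteq[4]$, the indicator of $J\cap I\ne\emptyset$ is an entropy vector. These 15 vectors are linearly independent, so $\cone_4$ has nonempty interior in the space $g(\emptyset)=0$. By convexity, its rational points are dense in it. Theorem~\ref{thm:ingleton} and scaling then give a profile $h\in\cone_4$ with $\Box h\le-1$. By Proposition~\ref{prop:main}, $\Rnf=3M$.

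Consider a linear code. For each value of $S$, the signals $V_i$ and $C$ are linear functions of a uniform vector. The conditional entropy of $V_J$ given $C$ is then the dimension of the span of the forms in $V_J$, modulo the span of those in $C$. Averaging over $S$ and applying Theorem~\ref{thm:ingleton} shows that the vector $g$ in \eqref{eq:close} has $\Box g\ge0$.

Since $\Box$ has ten terms, $g$ and $h$ differ by at least $1/10$ in some coordinate. By \eqref{eq:close} with $n=4$, we get $\delta_1+\delta_2\ge1/1800$, and \eqref{eq:fano} gives the bound. The same argument applies to $\N'_h$ with the normalization of the previous proof.
\end{IEEEproof}

\section{Conclusion\label{sec:conclusion}}

Broadcast to two destinations is solved when no link has erasures, and we have shown that it is undecidable when one link does. Acknowledgment feedback does not change this, and neither does a restriction to equal packet sizes. Linear codes do not suffice in either case.

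Two questions remain. First, our results concern exact membership in the capacity region and do not rule out an algorithm that approximates the sum capacity to any requested precision. By \eqref{eq:main}, such an algorithm would certify non-membership for every integer vector outside $\cone_n$. Second, our networks have many relays, and the capacity region of the single-relay network of \cite{HW16} is not determined here.

\end{document}
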